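\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}_{n,k}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Mean convex flows with surgery via the arrival time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sz\'ekelyhidi's theorem that every compact mean
convex hypersurface in $\R^{n+1}$ can be evolved by mean curvature flow,
with arbitrarily small adjustments at finitely many smooth times, so that
all singularities are spherical or nondegenerate cylindrical. The proof
combines a local maximum principle for the difference of two arrival time
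functions with Sard's theorem for Lipschitz maps. It needs no uniform
asymptotic expansions at the singularities.
\end{abstract}

\maketitle

\section{Introduction}

A closed hypersurface in $\R^{n+1}$ moving by mean curvature becomes
singular in finite time. A convex one shrinks to a round point, by
Huisken~\cite{Hui84}, but in general only a part of the hypersurface
collapses, and its topology changes. For 2-convex hypersurfaces this change
is described by the surgery constructions of
Huisken--Sinestrari~\cite{HS09}, Brendle--Huisken~\cite{BH16} and
Haslhofer--Kleiner~\cite{HKsurg}. For general mean convex hypersurfaces
White~\cite{W00,W03,W15} showed that the singularities are modeled on
cylinders $\R^k\times S^{n-k}$, where now any $k<n$ can occur. Building on
Angenent--Vel\'azquez~\cite{AV97}, Sun--Xue~\cite{SX22} singled out the
\emph{nondegenerate} cylindrical singularities, and
Sun--Wang--Xue~\cite{SWX25} proved that crossing one of these amounts to a
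standard surgery. The following theorem of Sz\'ekelyhidi~\cite{Sz26b}
therefore provides a flow with surgery for all mean convex hypersurfaces.

\begin{thm}\label{thm:main}
Every compact, embedded, mean convex hypersurface $L_0\subset\R^{n+1}$ is
the initial condition of an almost mean curvature flow $L_t$, $t\geq0$, all
of whose singularities are spherical or nondegenerate cylindrical.
\end{thm}

The word ``almost'' allows the hypersurface to be moved by an isotopy at
finitely many smooth times, see Definition~\ref{defn:AMCF}. Our purpose is
to give a simpler proof of this theorem. As in \cite{Sz26b}, the isotopies
can be taken arbitrarily small, and $q$-convexity is preserved. The full
statement is Theorem~\ref{thm:full}.

The proof in \cite{Sz26b}, which extends the method of \cite{Sz26a}, is
based on asymptotic expansions that hold uniformly at all nearby
singularities of all nearby flows. These require a quantitative normal form
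theorem, model flows constructed by induction on the dimension, and
graphical estimates over the models on balls of radius $\sqrt\tau$.
Daniels-Holgate--Hershkovits--Sz\'ekelyhidi~\cite{DHS26} have since shown
that it is enough to perturb the initial hypersurface. Their proof of this
stronger result, which we do not recover, uses the same expansions together
with a backward uniqueness theorem. In another direction,
Bamler--Schulze--Wang~\cite{BSW26} perturb the spacetime track of the flow
to one with Morse type singularities, but the result no longer solves the
equation.

We avoid the uniform expansions by working with the arrival time $u$, whose
critical points are the singularities of the flow. Call a critical point
$x_0$ \emph{simple} if no derivative $\partial_eu$ with $e\neq0$ is
$O(|x-x_0|^{3/2})$. Simple critical points turn out to be spherical or
nondegenerate. To produce them we imitate the usual proof that
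$f+a\cdot x$ is a Morse function for almost every $a$. We perturb a time
slice by cut off linear functions, obtaining arrival times $u_a$ with
$a\in\R^{n+1}$, and show that the parameter $a$ is a Lipschitz function $F$
of the position $x$ of the singularity. If $\partial_eu_a$ vanishes to
order $3/2$ at $x$, then $DF(x)e=0$, unless $x$ lies in a certain null set.
So by the area formula this happens only for a null set of parameters. The
vanishing is used at one point of one flow at a time, and this is why no
uniformity is needed. The main analytic tool is a three annulus property
for oscillations over ordinary balls, Proposition~\ref{prop:growth}. It
comes from a maximum principle, Proposition~\ref{prop:max}, which controls
the difference of two flows across their singular regions.

Several ideas are taken from \cite{Sz26a,Sz26b}: perturbing by linear
functions, following their growth with a three annulus lemma, showing that
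the bad parameters have measure zero, and using induction on the type of
singularity to find smooth times. Proposition~\ref{prop:nondeg} is a
qualitative counterpart of the decay estimate for degenerate directions in
\cite{Sz26b}, which in turn has a precedent in Choi--Haslhofer~\cite{CH24}.
The maximum principle uses the doubling of variables from the theory of
viscosity solutions~\cite{CIL92}, and the passage from a Liouville theorem
to an estimate is in the style of Simon~\cite{Sim97}. The isolatedness and
stability of nondegenerate singularities are due to Sun, Wang and
Xue~\cite{SX22,SWX25,SX26}. We prove the versions that we need directly. No
result of \cite{Sz26a,Sz26b,DHS26} is used. Apart from the standard theory
of mean convex flows we rely only on the normal form of Sun--Xue, in terms
of which nondegeneracy is defined.

Section~\ref{sec:prelim} lists the results that we quote. In
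Section~\ref{sec:diff} we prove the three annulus property, and in
Section~\ref{sec:simple} we apply it to simple critical points. The Sard
argument is in Section~\ref{sec:perturb}, and the local perturbations are
assembled in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We assume $n\geq2$, since convex curves shrink to round points by
Gage--Hamilton~\cite{GH86}. A hypersurface is $q$-convex if the sum of its
$q$ smallest principal curvatures is positive, and mean convex if it is
$n$-convex. For $0\leq k\leq n-1$ we write $m=n-k$ and
$x=(y,z)\in\R^k\times\R^{m+1}$, and we set
\[ U(x)=-\frac{|z|^2}{2m},\qquad
   \C=\{U=-1\}=\R^k\times S^m(\sqrt{2m}). \]
A \emph{$k$-cylinder} is a function obtained from $U$ by a rotation of
$\R^{n+1}$. The case $k=0$ is the shrinking sphere. Matrices are measured
in the operator norm.

Let $K\subset\R^{n+1}$ be a compact smooth domain, possibly disconnected,
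with mean convex boundary, and let $K_t$ be its level set
flow~\cite{CGG91,ES91}, started at a time $t_0$. The arrival time $u$ is
defined by $K_t=\{u\geq t\}$ for $t>t_0$, and $u=t_0$ outside the interior
of $K$. We refer to $u$ itself as a \emph{flow}, with \emph{domain}
$K(u)=K$ and \emph{starting time} $t_0(u)=t_0$. Critical points of $u$ are
always understood to lie in the interior of $K$. The rescalings and
Gaussian density ratios of $u$ are
\[ u_{x,r}(\xi)=\frac{u(x+r\xi)-u(x)}{r^2},\qquad
 \Theta(u,x,r)=(4\pi)^{-n/2}\int_{\{u_{x,r}=-1\}}e^{-|\xi|^2/4}\,
 d\mathcal H^n. \]
We will use the following known facts.

\begin{itemize}
\item[(A)] (\cite{ES91,W00,Hui90}) The level set flow preserves inclusions,
and $u$ is Lipschitz with constant $\max_{\partial K}H^{-1}$. Its level
sets form a unit regular integral Brakke flow, which agrees with the smooth
flow as long as that exists. The entropy is nonincreasing in time, and
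$\Theta(u,x,r)$ is nondecreasing in $r$ for $r^2<u(x)-t_0$.

\item[(B)] (Colding--Minicozzi~\cite{CM16}) The function $u$ is twice
differentiable in the interior of $K$, and its critical points are the
singular points of the flow. Elsewhere $u$ is smooth, and
\begin{equation}\label{eq:arrival}
 \nabla u=-\nu/H,\qquad \Delta u-D^2u(\nu,\nu)=-1,
\end{equation}
where $\nu$ and $H$ are the outer normal and the mean curvature of the
level set. At a critical point $x$ the rescalings $u_{x,r}$ converge to a
$k$-cylinder as $r\to0$, and this is the tangent flow. We call $k$ the
\emph{type} of $x$. The limit $\Theta_k$ of $\Theta(u,x,r)$ depends only on
$k$, and $\Theta_0<\dots<\Theta_{n-1}$ by Stone~\cite{Sto94}.

\item[(C)] (Andrews~\cite{And12}, Haslhofer--Kleiner~\cite[Theorems 1.5,
1.8 and Section 1.7]{HK17}) The domain $K$ is $\alpha$-noncollapsed for
some $\alpha>0$, meaning that it has interior and exterior tangent balls of
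radius $\alpha/H$ at each boundary point. This condition, and
$q$-convexity, persist at all regular points of the flow. If $H\leq r^{-1}$
at a point where $u\geq t_0+r^2$, then
$|\nabla^jA|\leq C_j(\alpha)r^{-j-1}$ there. Up to sign the components of
$D^2u$ are $A/H$, $\nabla H/H^2$ and $\partial_tH/H^3$, so
\begin{equation}\label{eq:hess}
 |D^2u|\leq\Lambda_0\max\Big\{1,\frac{|\nabla u|^2}{u-t_0}\Big\}^{3/2},
 \qquad \Lambda_0=\Lambda_0(n,\alpha)\geq1 .
\end{equation}
\end{itemize}

Fix $\alpha>0$ and $\Lambda>\Lambda_0$. Let $\F$ be the set of flows $u$
with $\sup|D^2u|<\Lambda$ on the interior of $K(u)$, whose initial
hypersurface has entropy less than $\Lambda$ and is $\alpha'$-noncollapsed
for some $\alpha'>\alpha$. Any given flow lies in $\F$ for suitable
$\alpha,\Lambda$. The set $\F$ is invariant under rigid motions, rescaling,
and adding constants. All our constants may depend on $n,\alpha,\Lambda$.
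Because of the Hessian bound, uniform convergence of flows in $\F$ implies
$C^1$ convergence on compact sets that stay uniformly inside their domains.

\begin{itemize}
\item[(D)] (White~\cite{W03,W15}, Haslhofer--Kleiner~\cite[Theorems 1.12,
1.14]{HK17}) Suppose that $v_i\in\F$ satisfy $v_i(0)=0$, $\nabla v_i(0)=0$
and $t_0(v_i)\to-\infty$. A subsequence converges in
$C^1_{loc}(\R^{n+1})$ to a function $v$, the arrival time of an ancient
noncollapsed flow. The sets $\{v\geq t\}$ are convex, and for $t<0$ the
limit flow and the convergence are smooth. With the entropy bound this
gives $\Theta(v_i,0,r)\to\Theta(v,0,r)$ for all $r>0$. If $\Theta(v,0,r)$
is independent of $r$, then the flow is self-similar for $t<0$, and $v$ is
a $k$-cylinder for some $k$.
\end{itemize}

The last result that we quote is the normal form of
Sun--Xue~\cite[Theorems 1.2, 1.3]{SX22}, of which the following weak
version is enough. We write $d\mu=e^{-|x|^2/4}d\mathcal H^n$.

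\begin{thm}[\cite{SX22}]\label{thm:SX}
Let $x_0$ be a critical point of type $k\geq1$ of a flow $u$, and let
$M_\tau=\{u_{x_0,r}=-1\}$, where $r=e^{-\tau/2}$, be the rescaled flow.
There is an $\ell\in\{0,\dots,k\}$ such that, after a rotation, for large
$\tau$ the part of $M_\tau$ in $B_{\tau^{1/4}}$ is the graph over $\C$ of a
function
\[ \zeta=\frac{\sqrt{2m}}{4\tau}P+\mathcal E,\qquad
   P=\sum_{i=1}^\ell(y_i^2-2), \]
where $\Vert\zeta\Vert_{C^1}\to0$ and
$\Vert\mathcal E\Vert_{L^2(\mu)}=O(\tau^{-7/4})$ as $\tau\to\infty$.
\end{thm}

The singularity is called \emph{nondegenerate} if $\ell=k$. The implied
constants here are allowed to depend on the flow and on the point.

We will modify flows in two ways. A \emph{regular time} of $u$ is a regular
value $t\in(t_0(u),\max u)$, and the flow $\max\{u,t\}$ is then a
\emph{restart} of $u$. The \emph{perturbation} of $u$ by a small smooth
function $\varphi$ on $\partial K(u)$ is the flow that starts at time
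$t_0(u)$ from the normal graph of $\varphi$. Its \emph{size} is
$\Vert\varphi\Vert_{C^d}$, where $d\geq10$ is an arbitrary fixed integer.
We call a set of flows \emph{robust} if, along with any flow, it contains
all of its restarts and all of its sufficiently small perturbations.

\begin{prop}\label{prop:robust}
The set $\F$ is robust. If $u_i$ are perturbations of $u\in\F$ with sizes
tending to zero, then $u_i\to u$ uniformly, and any sequence of critical
points of the $u_i$ subconverges to a critical point of $u$.
\end{prop}

\begin{proof}
Restarts stay in $\F$ by (A) and (C). The conditions on the initial
hypersurface are open. The $u_i$ are smooth for a uniform time, during
which they converge to $u$ in $C^2$, by continuous dependence on the
initial data. Since inclusions are preserved, $u_i\to u$ uniformly. By
\eqref{eq:hess} the convergence is $C^1_{loc}$ in the interior of $K(u)$,
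which gives the claim on critical points. By parabolic regularity it is
smooth away from the critical set of $u$. Near that set \eqref{eq:hess}
gives $|D^2u_i|\leq\Lambda_0$. So $u_i\in\F$ for large $i$.
\end{proof}

The next statement is a routine use of the monotonicity formula.

\begin{prop}\label{prop:blowup}
Suppose that $u_i\in\F$ converge uniformly near $x$ to a function $u$, and
that $u_{x,r}$ tends to a $k$-cylinder as $r\to0$. Let $x_i\to x$ be
critical points of the $u_i$, and let $r_i\to0$. Then $x_i$ has type at
most $k$ for large $i$, and $(u_i)_{x_i,r_i}$ subconverges to a function
$v$. This limit is a $k$-cylinder in each of the following cases:
\begin{itemize}
\item[(i)] all the $x_i$ have type $k$;
\item[(ii)] $v\geq0$ at $k$ linearly independent points.
\end{itemize}
\end{prop}

\begin{proof}
Let $s_i\to0$ so slowly that $s_i/r_i\to\infty$ and $(u_i)_{x_i,s_i}$ tends
to a $k$-cylinder. The starting times of these rescalings tend to
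$-\infty$, so (D) provides the limit $v$ and shows that
$\Theta(u_i,x_i,s_i)\to\Theta_k$. By monotonicity, $x_i$ has type at most
$k$ for large $i$, and $\Theta(v,0,r)\leq\Theta_k$ for all $r$. By (D) it
remains to prove the opposite inequality. In case (i) it follows from
monotonicity. In case (ii), convexity implies that $v\geq0$ on $k$
independent segments issuing from $0$. A blowup of $v$ at $0$ is again a
limit as in (D), and it has constant density ratios, so it is a
$k'$-cylinder. It is nonnegative on $k$ independent rays, so $k'\geq k$,
and $\Theta(v,0,r)\geq\Theta_{k'}\geq\Theta_k$.
\end{proof}

\section{The difference of two flows}\label{sec:diff}

The difference of two arrival times satisfies a linear equation whose drift
is of size $|\nabla u|^{-1}$, and so is unbounded near the singular set.
The following maximum principle holds in spite of this. The reason is that
a parallel hypersurface at distance $\delta$ gains mean curvature of order
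$\delta H^2$, which is enough to absorb the drift.

\begin{prop}\label{prop:max}
Let $u,\tilde u\in\F$, let $T\subset\R^{n+1}$ be compact, and let $\phi$ be
a smooth function with $|\nabla\phi|,|D^2\phi|\leq\gamma$ on $T$, where
$\gamma>0$. Set $\delta=n(4\Lambda+n+1)\gamma$. Suppose that the closed
$\delta$-neighborhood of $T$ lies in the interior of both domains, and that
$|\nabla u|\leq g\leq1$ on it. Then
\[ \max_T(\tilde u-u-\phi)\leq\max_{\partial T}(\tilde u-u-\phi)
   +\delta g. \]
\end{prop}

\begin{proof}
Set $\psi=\tilde u-\phi$, and let $(x,x')$ maximize $\psi(x')-u(x)$ among
all pairs with $x'\in T$ and $|x-x'|\leq\delta$. Then
\[ \max_T(\psi-u)\leq\psi(x')-u(x)\leq(\psi-u)(x')+\delta g, \]
so it is enough to show that $x'\in\partial T$. Suppose that $x'$ is an
interior point.

The point $x$ minimizes $u$ on $\overline B_\delta(x')$. It is not a
critical point, since by (B) $u$ strictly decreases from a critical point
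in every direction not contained in the axis. So $p=\nabla u(x)\neq0$, and
$x'=x+\delta\mathbf n$ with $\mathbf n=p/|p|$. Translating both points
together shows that $\nabla\psi(x')=p$.

Let $e_i$ and $\kappa_i$ be the principal directions and curvatures of the
level set of $u$ at $x$, so that $H=\sum\kappa_i=1/|p|$. Given
$\lambda\in\R$, move $x$ along a geodesic of the level set with velocity
$\lambda e_i$, and move $x'-x$ along a great circle of $\partial B_\delta$
with velocity $(1-\lambda)e_i$. Then $x'$ has velocity $e_i$ and
acceleration $(\lambda^2\kappa_i-(1-\lambda)^2/\delta)\mathbf n$, while
$u(x)$ is constant. By maximality,
\[ D^2\psi(e_i,e_i)+|p|\Big(\lambda^2\kappa_i
   -\frac{(1-\lambda)^2}{\delta}\Big)\leq0\quad\text{at }x'. \]
As $\lambda$ is arbitrary, $\delta\kappa_i<1$. We take
$\lambda=(1-\delta\kappa_i)^{-1}$ and sum over $i$. The function
$\kappa/(1-\delta\kappa)$ is convex for $\kappa<1/\delta$, so
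\begin{equation}\label{eq:gain}
 -\sum_iD^2\psi(e_i,e_i)\geq|p|\sum_i\frac{\kappa_i}{1-\delta\kappa_i}
 \geq\frac{|p|H}{1-\delta H/n}\geq1+\frac{\delta}{n|p|}.
\end{equation}

From $\delta\kappa_i<1$ we also get $|p|>\delta/n>\gamma$. Hence
$\nabla\tilde u(x')=p+\nabla\phi(x')$ is nonzero, and its direction differs
from $\mathbf n$ by at most $2\gamma/|p|$. Equation \eqref{eq:arrival} for
$\tilde u$, together with $|p|\leq1$, gives
\[ -\sum_iD^2\psi(e_i,e_i)\leq1+\frac{4\Lambda\gamma}{|p|}+n\gamma
   \leq1+\frac{(4\Lambda+n)\gamma}{|p|}. \]
This contradicts \eqref{eq:gain}, by the choice of $\delta$.
\end{proof}

Away from the axis $\{z=0\}$ we use coordinates $(y,\theta,t)$, where
$t=U(x)$ and $\theta=z/|z|\in S^m$. We call a function \emph{caloric} if it
solves the heat equation along the shrinking cylinder,
\begin{equation}\label{eq:heat}
 \partial_tw=\Delta_yw+\frac{1}{2m|t|}\Delta_\theta w .
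\end{equation}
For example, affine functions of $x$ are caloric.

\begin{prop}\label{prop:linearize}
Suppose that $u_i,\tilde u_i\in\F$ converge to $U$ locally uniformly on an
open set $\Omega$, each compact subset of which lies in their domains for
large $i$. Suppose that $w_i=(\tilde u_i-u_i)/\epsilon_i$ is locally
bounded in $\Omega$, uniformly in $i$, where $0<\epsilon_i\to0$. Then a
subsequence converges locally smoothly on $\Omega\setminus\{z=0\}$ to a
caloric function $w$. If $w$ extends continuously to $\Omega$, then the
convergence is locally uniform on all of $\Omega$.
\end{prop}

\begin{proof}
Away from the axis $\nabla U\neq0$, so locally the level sets of $u_i$ and
$\tilde u_i$ are radial graphs $|z|=\rho_i(y,\theta,t)$ and
$|z|=\tilde\rho_i(y,\theta,t)$. By interior estimates both functions
converge smoothly to $\sqrt{2m|t|}$. We have
\[ \epsilon_iw_i(y,\rho_i\theta)
  =\tilde u_i(y,\rho_i\theta)-\tilde u_i(y,\tilde\rho_i\theta)
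  =c_i\,(\tilde\rho_i-\rho_i), \]
where the functions $c_i$ converge smoothly to $\sqrt{2|t|/m}$. So the
functions $f_i=(\tilde\rho_i-\rho_i)/\epsilon_i$ are locally bounded.
Subtracting the equations of the two graphs, we see that they solve linear
parabolic equations with smoothly converging coefficients. A subsequence
therefore converges smoothly to a solution of the linearized equation
$\partial_tf=\Delta f+f/(2|t|)$, where $\Delta$ is the operator on the
right of \eqref{eq:heat}. Then $w_i\to w=\sqrt{2|t|/m}\,f$, which is
caloric.

Now suppose that $w$ is continuous, and let $x_i\to x_0$, where
$x_0\in\Omega$ is on the axis. We need to show that $w_i(x_i)\to w(x_0)$.
Given $\beta>0$, choose $s<1/2$ such that
$\overline B_{2s}(x_0)\subset\Omega$ and $w\leq w(x_0)+\beta$ on
$\overline B_s(x_0)$. Choose $M>0$ such that $w_i-Ms^2\leq w(x_0)$ on
$\overline B_s(x_0)$ for all large $i$. For $0<h<s$ let
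\[ T=\overline B_s(x_0)\cap\{|z|\leq h\},\qquad
   \phi=\epsilon_iM|x-x_0|^2 . \]
Since $w_i\to w$ uniformly on $T\cap\{|z|=h\}$, for large $i$ we have
$w_i-M|x-x_0|^2\leq w(x_0)+2\beta$ on all of $\partial T$.
Proposition~\ref{prop:max} applies for large $i$ with
$\gamma=2M\epsilon_i$ and $g=2h$, and it gives
\[ \limsup_{i\to\infty}w_i(x_i)\leq w(x_0)+2\beta+CMh . \]
We let $h\to0$ and then $\beta\to0$. The lower bound follows by exchanging
$u_i$ and $\tilde u_i$.
\end{proof}

\begin{prop}\label{prop:liouville}
Let $u_i\in\F$ converge to $U$ locally uniformly on $\R^{n+1}$. Suppose
that either $w_i=\partial_{e_i}u_i$ for some vectors $e_i$, or
$w_i=(\tilde u_i-u_i)/\epsilon_i$, where $0<\epsilon_i\to0$ and the domains
of $\tilde u_i\in\F$ exhaust $\R^{n+1}$. If
\[ \limsup_{i\to\infty}\osc_{B_R}w_i\leq CR^{3/2}\quad
   \text{for all }R\geq1, \]
then a subsequence of $w_i-w_i(0)$ converges to a linear function, locally
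uniformly on $\R^{n+1}$ and smoothly away from the axis.
\end{prop}

\begin{proof}
The first case reduces to the second one by taking
$\tilde u_i=u_i(\cdot+\epsilon_ie_i)$, with $\epsilon_i\to0$ so fast that
the error in the difference quotient tends to zero locally uniformly, and
smoothly away from the axis. In the second case we add constants to the
$\tilde u_i$ so that $w_i(0)=0$. Then $\tilde u_i\to U$, and
Proposition~\ref{prop:linearize} gives a caloric limit $w$ with
$|w|\leq C(1+|x|)^{3/2}$.

The operator $-\Delta+\frac12y\cdot\nabla$ on $L^2(\C,\mu)$ has a basis of
polynomial eigenfunctions, with eigenvalues
$\frac j2+\frac{l(l+m-1)}{2m}$ for integers $j,l\geq0$. The eigenvalues
below $1$ are $0$ and $\frac12$, and they correspond to the constant and
the linear functions of $x$. By \eqref{eq:heat}, the component of
$x\mapsto w(\sqrt{|t|}x)$ in the eigenspace with eigenvalue $\lambda$ is
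$|t|^\lambda$ times a fixed function. It is also $O(|t|^{3/4})$ as
$t\to-\infty$, so it vanishes if $\lambda\geq1$. Thus $w$ is affine. By
Proposition~\ref{prop:linearize} the convergence is then locally uniform on
$\R^{n+1}$, and so $w(0)=0$.
\end{proof}

We say that $u$ is \emph{$\eta$-cylindrical at $(x,r)$} if
$\overline B_{r/\eta}(x)$ lies in the interior of $K(u)$, and on
$\overline B_{1/\eta}$ the function $u_{x,r}$ differs from some
$k$-cylinder by less than $\eta$. Given a center $x$, which will be clear
from the context, we define the seminorms
\[ N_r(w)=r^{-3/2}\osc_{B_r(x)}w . \]
As $r$ decreases, these grow if $w$ is linear, and they decay if $w$
vanishes to second order at $x$. Set $\epsilon_0=\frac{1}{30(n+2)}$.

\begin{prop}\label{prop:growth}
There are an integer $J\geq1$ and $\eta\in(0,2^{-J})$ with the following
property. Let $u\in\F$ be $\eta$-cylindrical at $(x,r)$. Suppose that
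either $w=\partial_eu$, or $w=\tilde u-u$, where $\tilde u\in\F$,
$B_{2^Jr}(x)\subset K(\tilde u)$ and $\osc_{B_r(x)}w\leq\eta r^2$. If
\begin{equation}\label{eq:unstable}
 N_r(w)>N_{2^jr}(w)\quad\text{for }j=1,\dots,J,
\end{equation}
then there is a linear function $\lambda$ with
$N_r(w-\lambda)\leq\epsilon_0N_r(w)$. Moreover
$N_{r/2}(w)\geq\frac54N_r(w)$, so that \eqref{eq:unstable} also holds with
$r/2$ in place of $r$.
\end{prop}

\begin{proof}
Suppose that the first claim fails for $J=i$ and $\eta=3^{-i}$, with flows
$u_i$ and functions $w_i$. We can assume that $x=0$, $r=1$, and
$u_i\to U$ for some fixed $k$. By \eqref{eq:unstable} the functions
$w_i/\osc_{B_1}w_i$ satisfy the hypotheses of
Proposition~\ref{prop:liouville}. Up to constants they then subconverge to
a linear function uniformly on $B_1$, which is a contradiction. The first
claim implies that
\[ \osc_{B_{r/2}(x)}w\geq\Big(\frac{1-\epsilon_0}{2}-\epsilon_0\Big)
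   \osc_{B_r(x)}w\geq\frac9{20}\osc_{B_r(x)}w, \]
and the second one follows since $2^{3/2}\cdot\frac9{20}>\frac54$.
\end{proof}

We fix $J$ and $\eta$ from now on, and call $w$ \emph{unstable at $(x,r)$}
if \eqref{eq:unstable} holds. This is an open condition under uniform
convergence. Two flows that stay cylindrical around the same point cannot
have an unstable difference, and this gives the following estimate.

\begin{cor}\label{cor:decay}
Suppose that $u,\tilde u\in\F$ are both $\frac\eta{20}$-cylindrical at
$(x,r)$ for all $r\leq r_1$. Then $w=\tilde u-u$ satisfies
\[ N_r(w)\leq r_1^{-3/2}\osc_{B_{2^Jr_1}(x)}w\quad
   \text{for all }r\leq r_1. \]
\end{cor}

\begin{proof}
Let $\omega(r)=r^{-2}\osc_{B_r(x)}w$. For $r\leq r_1$ the function
$\tilde u_{x,r}-u_{x,r}$ is within $\eta/10$ of a quadratic form on $B_2$,
so $\omega(r)\leq\omega(2r)+\eta/4$. If $w$ is unstable at $(x,r)$, then
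also $\omega(2r)<\omega(r)/\sqrt2$, and hence $0<\omega(r)<\eta$. So
Proposition~\ref{prop:growth} applies, and it shows that $w$ is unstable at
$(x,r/2)$, with $\omega(r/2)>\sqrt2\,\omega(r)$. Iterating this contradicts
the bound $\omega<\eta$.

Thus $N_r(w)\leq\max_{1\leq j\leq J}N_{2^jr}(w)$ for all $r\leq r_1$. By
induction $N_s(w)\leq(2r_1)^{-3/2}\osc_{B_{2^Jr_1}(x)}w$ for every
$s=2^{-i}r_1$ with $i\geq0$. Finally $N_r\leq2^{3/2}N_s$ for
$r\in[s/2,s]$.
\end{proof}

\section{Simple critical points}\label{sec:simple}

\begin{definition}
A critical point $x$ of a flow $u$ is \emph{bad} if there is a vector
$e\neq0$ such that $\partial_eu(x+\xi)=O(|\xi|^{3/2})$ as $\xi\to0$, or
equivalently, such that $N_r(\partial_eu)$ stays bounded as $r\to0$.
Otherwise $x$ is \emph{simple}.
\end{definition}

Critical points of type $0$ are simple, since the Hessian is invertible
there. In general we will use, in place of the Hessian at $x$, the
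symmetric matrices
\[ S_r=\frac{1}{|B_r|}\int_{B_r(x)}D^2u . \]

\begin{prop}\label{prop:matrix}
Let $x$ be a critical point of $u\in\F$.
\begin{itemize}
\item[(i)] Suppose that $u$ is $\eta$-cylindrical at $(x,s)$ for all
$s\in[r,r_0]$, and that $\partial_eu$ is unstable at $(x,r_0)$ for all
$e\neq0$. Then $S_r$ is invertible, and
\begin{equation}\label{eq:matrix}
 |\partial_eu(x+\xi)-S_re\cdot\xi|\leq\tfrac14r|S_re|\quad
 \text{for all }e\text{ and all }|\xi|\leq r.
\end{equation}
\item[(ii)] If $x$ is simple, then there are arbitrarily small $r_0$ for
which the hypotheses of (i) hold for all $r\leq r_0$. Moreover $x$ is an
isolated critical point.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $e\neq0$, and choose $s=2^{-j}r_0\in[r,2r)$. By
Proposition~\ref{prop:growth}, $w=\partial_eu$ is unstable at $(x,s)$.
Since $w(x)=0$, the same proposition gives a vector $b$ such that
$|w(x+\xi)-b\cdot\xi|\leq\epsilon_0\omega$ for $|\xi|\leq s$, and
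$2s|b|\geq(1-\epsilon_0)\omega$, where $\omega=\osc_{B_s(x)}w>0$. In
particular $b\neq0$ and $\omega\leq5r|b|$. Now $S_re$ is the average of
$\nabla w$ over $B_r(x)$, so the divergence theorem gives
$|S_re-b|\leq5(n+1)\epsilon_0|b|$. Therefore $|S_re|\geq\frac56|b|$, and
the left side of \eqref{eq:matrix} is at most
$5(n+2)\epsilon_0r|b|=\frac16r|b|$.

(ii) By (B), $u$ is $\eta$-cylindrical at $(x,r)$ for all small $r$. For
each unit vector $e$ the sequence $N_{2^{-j}}(\partial_eu)$ is unbounded,
so $\partial_eu$ is unstable at $(x,2^{-j})$ for arbitrarily large $j$.
This condition is open in $e$, and by Proposition~\ref{prop:growth} it
persists as $j$ increases. By compactness of the unit sphere, every large
$j$ works for all $e$. Finally, if $0<|\xi|=r\leq r_0$, then
\eqref{eq:matrix} with $e=S_r^{-1}\xi$ gives
$\partial_eu(x+\xi)\geq\frac34r^2$, so $x+\xi$ is not critical.
\end{proof}

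The next proposition is the only place where the normal form is used.

\begin{prop}\label{prop:nondeg}
A simple critical point of type $k\geq1$ of a flow $u\in\F$ is a
nondegenerate singularity, and $S_r$ has at least $k$ positive eigenvalues
for all small $r$.
\end{prop}

\begin{proof}
We take the point to be the origin, use the coordinates and notation of
Theorem~\ref{thm:SX}, and write $u_r=u_{0,r}$ with $r=e^{-\tau/2}$.
Constants in this proof may depend on $u$.

\medskip
\noindent{\bf Step 1.} We first record what simplicity gives. Let $r_0$ be
as in Proposition~\ref{prop:matrix}(ii). For $e\neq0$ the sequence
$N_{2^{-j}r_0}(\partial_eu)$ is increasing. So with
$\omega=\osc_{B_1}\partial_eu_r>0$ we have
\begin{equation}\label{eq:poly}
 |\partial_eu_r(x)|\leq C\omega(1+|x|)^{3/2}\quad
 \text{for }r\leq r_0,\ |x|\leq r_0/r.
\end{equation}
Proposition~\ref{prop:liouville} then implies the following.
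\begin{itemize}
\item[$(*)$] Along any sequence of scales $r\to0$ and vectors $e\neq0$, the
functions $\omega^{-1}\partial_eu_r$ subconverge to a nonzero linear
function, locally uniformly, and smoothly away from the axis.
\end{itemize}

\medskip
\noindent{\bf Step 2.} Next we estimate the geometry of $M_\tau$. Since
$\zeta$ is small in $C^1$, the interior estimates of
Ecker--Huisken~\cite{EH91} bound each of its derivatives on
$B_{2\log\tau}$. The unweighted $L^2$ norm of $\mathcal E$ on the unit ball
around $x$ is at most $C\tau^{-7/4}e^{(|x|+1)^2/8}$. Interpolating on this
ball, with exponent $6/7$ on the $L^2$ norm, we get
\begin{equation}\label{eq:error}
 |\mathcal E|+|\nabla\mathcal E|+|\nabla^2\mathcal E|
 \leq C\tau^{-3/2}e^{|x|^2/8}\quad\text{on }B_{\log\tau}.
\end{equation}
Let $V=-H+\frac12x\cdot\nu$ be the normal speed of $M_\tau$, and let
$\mathcal L=\Delta-\frac12x\cdot\nabla$. For the graph of a function
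$\zeta_0(y)$ over $\C$, to first order in $\zeta_0$ we have
$|A|^2=\frac12-\zeta_0/\sqrt{2m}$ and $V=(\mathcal L+1)\zeta_0$. Since
$(\mathcal L+1)P=0$, it follows from \eqref{eq:error} that on
$M_\tau\cap B_{\log\tau}$
\begin{equation}\label{eq:AV}
 \Big||A|^2-\frac12+\frac{P}{4\tau}\Big|+|V|
 \leq C\tau^{-3/2}e^{|x|^2/6}.
\end{equation}
We also have $H\leq C$ and $|V|\leq C(1+|x|)$ there.

\medskip
\noindent{\bf Step 3.} We show that $\ell=k$. Fix a unit vector $e$, and
let $f=\nu\cdot e=-H\partial_eu_r$ on $M_\tau$. Along the rescaled flow we
have the standard identities
\[ \partial_\tau f=\mathcal Lf+|A|^2f,\qquad
   \partial_\tau d\mu=-V^2d\mu,\qquad
   (\partial_\tau+\mathcal L)x=2V\nu-\tfrac12x . \]
Let $\chi=\chi_0(|x|/\log\tau)$, where the cutoff function $\chi_0$ equals
$1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$, and consider the vector
$X(\tau)=\int_{M_\tau}\chi fx\,d\mu$. By \eqref{eq:poly} we have
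$|f|\leq C\omega(1+|x|)^{3/2}$ on the support of $\chi$. Derivatives of
$\chi$ are supported where the weight is at most $e^{-(\log\tau)^2/16}$.
Integrating by parts and then using \eqref{eq:AV}, we get
\begin{align*}
 X'&=\int_{M_\tau}\chi f\Big(\big(|A|^2-\tfrac12-V^2\big)x+2V\nu\Big)d\mu
      +O(\omega\tau^{-2})\\
   &=-\frac1{4\tau}\int_{M_\tau}\chi Pfx\,d\mu+O(\omega\tau^{-3/2}).
\end{align*}
By $(*)$, any sequence $\tau\to\infty$ has a subsequence along which
$f/\omega\to c\cdot x$ with $c\neq0$. By dominated convergence,
\[ \frac X\omega\to X_\infty=\int_{\C}(c\cdot x)x\,d\mu\neq0,\qquad
   \frac{\tau X'}\omega\to-\frac14\int_{\C}P\,(c\cdot x)x\,d\mu
   =-\Pi X_\infty, \]
where $\Pi$ is the orthogonal projection to the coordinates
$y_1,\dots,y_\ell$. The last equality holds by symmetry, and because the
Gaussian averages of $y_i^2-2$ and $(y_i^2-2)y_i^2$ are $0$ and $8$. It
follows that $X\neq0$ for large $\tau$, and
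$\liminf_{\tau\to\infty}\tau(\log|X|)'\geq-1$. Hence $|X|\geq\tau^{-5/4}$
for large $\tau$.

If $\ell<k$, let $e$ be the direction of $y_k$. Then
$|f|\leq|\partial_{y_k}\zeta|=|\partial_{y_k}\mathcal E|$, and
\eqref{eq:error} gives $|X|\leq C\tau^{-3/2}$. This is a contradiction, so
$\ell=k$.

\medskip
\noindent{\bf Step 4.} Let $x_\tau\in M_\tau$ be a point of the graph with
$y=0$. There we have
$\partial_{y_i}\partial_{y_j}\zeta
=\frac{\sqrt{2m}}{2\tau}\delta_{ij}+O(\tau^{-3/2})$, so for large $\tau$
the second fundamental form is negative definite on a $k$-plane. On tangent
vectors $D^2u_r=-A/H$, so $D^2u_r(x_\tau)$ has at least $k$ positive
eigenvalues. For small $r$ we also have
\[ |D^2u_r(x_\tau)e-S_re|<|S_re|\quad\text{for all }e\neq0. \]
Indeed, along any subsequence as in $(*)$, the vectors
$\omega^{-1}D^2u_r(x_\tau)e$ and $\omega^{-1}S_re$ both converge to the
gradient of the limit, which is nonzero. The segment from $S_r$ to
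$D^2u_r(x_\tau)$ thus consists of invertible symmetric matrices, and so its
endpoints have the same signature.
\end{proof}

We now show that simple points are stable. The positive eigenvalues are
what prevents singularities of a lower type from appearing nearby.

\begin{prop}\label{prop:stable}
Let $u_i\in\F$ be perturbations of $u\in\F$ with sizes tending to zero, and
let $x_i$ be critical points of $u_i$ converging to a simple critical point
$x$ of $u$. Then $x_i$ is simple for large $i$.
\end{prop}

\begin{proof}
Let $k$ be the type of $x$. By Propositions~\ref{prop:matrix} and
\ref{prop:nondeg} there is an $r_0$ such that $u$ is
$\frac\eta2$-cylindrical at $(x,r)$ for all $r\leq r_0$, every
$\partial_eu$ with $e\neq0$ is unstable at $(x,r_0)$, and $S_{r_0}$ has at
least $k$ positive eigenvalues. Since $u_i\to u$ in $C^1_{loc}$, for large
$i$ the last two properties also hold for $u_i$ at $x_i$. We write $S^i_r$
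for the corresponding matrices.

Let $r_i\geq0$ be the least number such that $u_i$ is $\eta$-cylindrical at
$(x_i,r)$ for all $r\in(r_i,r_0]$. Then $r_i\to0$. If $r_i=0$, then
Proposition~\ref{prop:growth} gives
$N_{2^{-j}r_0}(\partial_eu_i)\to\infty$ for all $e\neq0$, so $x_i$ is
simple. Suppose then that $r_i>0$ along a subsequence. Being
$\eta$-cylindrical is open in $r$, so $u_i$ is not $\eta$-cylindrical at
$(x_i,r_i)$.

By Proposition~\ref{prop:matrix}(i) the matrices $S^i_r$ are invertible for
$r\in(r_i,r_0]$, so by continuity they all have at least $k$ positive
eigenvalues. Take $r=2r_i$. If $e$ is a unit eigenvector of $S^i_r$ with
eigenvalue $\lambda>0$, then \eqref{eq:matrix} gives
\[ u_i(x_i+re)-u_i(x_i)\geq\int_0^r\lambda\Big(s-\frac r4\Big)ds>0 . \]
A subsequential limit of $(u_i)_{x_i,r_i}$ is therefore nonnegative at $k$
orthogonal vectors of length $2$. By Proposition~\ref{prop:blowup}(ii) it
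is a $k$-cylinder. So along a subsequence $u_i$ is $\eta$-cylindrical at
$(x_i,r_i)$, which is a contradiction.
\end{proof}

\section{Removing degenerate singularities locally}\label{sec:perturb}

In this section $k\in\{1,\dots,n-1\}$ is fixed. We consider flows $u\in\F$
satisfying
\begin{equation}\label{eq:neck}
 t_0(u)=-1,\qquad|u-\max\{U,-1\}|<\epsilon\ \text{ on }
 \overline B_{1/\epsilon}.
\end{equation}

\begin{prop}\label{prop:sard}
There are $\epsilon,\sigma\in(0,\frac14)$ such that every $u\in\F$
satisfying \eqref{eq:neck} has arbitrarily small perturbations with no bad
point of type $k$ in $\overline B_\sigma$.
\end{prop}

\begin{proof}
The constants below do not depend on $u$ or on $\epsilon$, once $\epsilon$
is small. The only exception is the bound $a_0$ for the parameter.

\medskip
\noindent{\bf Step 1.} We define the perturbations. As $\epsilon\to0$,
flows satisfying \eqref{eq:neck} converge to $U$ in $C^1$ on compact
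subsets of $\{U>-1\}$. Follow a ray $\rho\mapsto(y,\rho\theta)$ outwards
from $\rho=\frac12$. By the Hessian bound, $\nabla u$ remains close to
$\nabla U$, and so $\partial_\rho u\leq-c<0$, until $u$ reaches the value
$-1$. Hence for any fixed $R$ and small $\epsilon$, the level sets of $u$
in $K(u)$ for $t\in[-1,-\frac12]$ contain radial graphs
$|z|=\rho(y,\theta,t)$ over $\{|y|\leq R\}\times S^m$. The function $\rho$
is bounded in $C^2$, and tends to $\sqrt{2m|t|}$ as $\epsilon\to0$.

Fix a smooth radial function $\chi\geq0$ on $\R^k$, supported in the unit
ball and not identically zero. For $a\in\R^{n+1}$ let
$\varphi_a(y,\theta)$ be the restriction of $\chi(y)\,a\cdot x$ to $\C$.
Define the flow $u_a$, starting at time $-1$, by replacing the graph of
$\rho(\cdot,-1)$ in $\partial K(u)$ with that of
$\rho(\cdot,-1)+\sqrt{m/2}\,\varphi_a$. This is a perturbation of $u$ whose
size tends to zero with $a$. By Proposition~\ref{prop:robust} there is an
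$a_0\in(0,\epsilon)$ such that $u_a$ lies in $\F$ and satisfies
\eqref{eq:neck} whenever $|a|<a_0$. We only consider such parameters.

On $K(u_a)\setminus K(u_{a'})$ we have $u_a\leq-1+C|a'-a|$, and the same
holds with $a$ and $a'$ exchanged. Since the flow preserves inclusions, it
follows that
\begin{equation}\label{eq:lip}
 |u_{a'}-u_a|\leq C|a'-a|\quad\text{on }\R^{n+1}.
\end{equation}

\medskip
\noindent{\bf Step 2.} We find their effect to first order. Write
$a=(a_y,a_z)$. The unique bounded solution of \eqref{eq:heat} for
$t\in[-1,0)$ with initial value $\varphi_a$ is
\[ W_a=e^{(1+t)\Delta_y}(\chi\,a_y\cdot y)
      +(a_z\cdot z)\,e^{(1+t)\Delta_y}\chi,\qquad t=U(x). \]
This is a smooth function of $x$ on $\{U>-1\}\supset\overline B_1$, and
$\nabla W_a(0)=(c_1a_y,c_2a_z)$ with $c_1,c_2>0$. Fix $\sigma<\frac14$ such
that $|\nabla W_a|\geq c|a|$ on $\overline B_\sigma$, with $c>0$. We claim
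that for any $\beta>0$, if $\epsilon$ is small enough, then
\begin{equation}\label{eq:W}
 |u_{a'}-u_a-W_{a'-a}|\leq\beta|a'-a|\quad\text{on }\overline B_1 .
\end{equation}

Otherwise we have a sequence of counterexamples with $\epsilon\to0$ and
$(a'-a)/|a'-a|\to b$. By \eqref{eq:lip} and
Proposition~\ref{prop:linearize}, the quotients $(u_{a'}-u_a)/|a'-a|$
subconverge on $\{-1<U<0\}$ to a bounded caloric function $w$. The
corresponding quotients of the radial graph functions are bounded, and for
$t\in[-1,-\frac12]$ they solve linear uniformly parabolic equations with
bounded coefficients. Their initial values converge smoothly to
$\sqrt{m/2}\,\varphi_b$, and by the usual quadratic barriers these values
are attained with a uniform modulus of continuity. So $w$ has initial value
$\varphi_b$, and $w=W_b$. Since $W_b$ is continuous across the axis,
Proposition~\ref{prop:linearize} shows that the convergence is uniform on
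$\overline B_1$. This is a contradiction, and \eqref{eq:W} follows.

\medskip
\noindent{\bf Step 3.} We show that the parameter is a Lipschitz function
of the singular point. Let
\[ \mathcal D=\{(a,x):|a|<a_0,\ x\in\overline B_\sigma
   \text{ is a critical point of }u_a\text{ of type }k\}. \]
There is an $r_1\leq2^{-J-1}$ such that, for small $\epsilon$, the flow
$u_a$ is $\frac\eta{20}$-cylindrical at $(x,r)$ for all
$(a,x)\in\mathcal D$ and $r\leq r_1$. Indeed, a sequence of counterexamples
with $\epsilon,r\to0$ would contradict Proposition~\ref{prop:blowup}(i),
since the points $x$ would subconverge to a point on the axis of $U$.

Let $(a,x),(a',x')\in\mathcal D$, and center the seminorms at $x$. We apply
Corollary~\ref{cor:decay} to $u_a$ and the translate
$u_{a'}(\cdot+x'-x)$. By \eqref{eq:lip} their difference is at most
$C(|a'-a|+|x'-x|)$ on $B_{1/2}(x)$. With the triangle inequality we obtain,
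for all $r\leq r_1$,
\begin{equation}\label{eq:upper}
 N_r(u_{a'}-u_a)\leq C_1\big(|a'-a|+|x'-x|\big)
   +N_r\big(u_{a'}(\cdot+x'-x)-u_{a'}\big).
\end{equation}

On the other hand $N_r(W_b)=(2+O(r))|\nabla W_b(x)|r^{-1/2}$, uniformly for
$x\in\overline B_\sigma$ and $|b|=1$. So we can fix $r_2\leq r_1$ such that
$N_{r_2}(W_b)\geq3C_1$ and $N_{r_2}(W_b)\geq\frac54N_{2^jr_2}(W_b)$ for
$1\leq j\leq J$, for all such $x$ and $b$. We now fix $\beta$ in
\eqref{eq:W}, and with it $\epsilon$, so small that whenever $a'\neq a$,
\begin{equation}\label{eq:lower}
 u_{a'}-u_a\text{ is unstable at }(x,r_2),\qquad
 N_{r_2}(u_{a'}-u_a)\geq2C_1|a'-a|.
\end{equation}
For $r=r_2$ the last term in \eqref{eq:upper} is at most $C|x'-x|$.
Comparing with \eqref{eq:lower} we find that $|a'-a|\leq C|x'-x|$. Thus
\[ \mathcal D=\{(F(x),x):x\in E\} \]
for a set $E\subset\overline B_\sigma$ and a Lipschitz map $F$. We extend
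$F$ to a Lipschitz map from $\R^{n+1}$ to itself.

\medskip
\noindent{\bf Step 4.} We apply Sard's theorem to $F$. Let $Z$ be the set
of points of $\overline E$ at which $F$ is not differentiable, or at which
$\overline E$ does not have density one. It has measure zero by the
theorems of Rademacher and Lebesgue. Suppose that $x\in E\setminus Z$ is a
bad point of $u_a$, where $a=F(x)$, and let $e$ be a unit vector for which
$N_r(\partial_eu_a)$ stays bounded as $r\to0$. We claim that $DF(x)e=0$.

Suppose not. Since $x$ is a density point, there are $h_i\searrow0$ and
points $x_i=x+h_ie+o(h_i)$ in $E$. Then $a_i=F(x_i)$ satisfies
$(a_i-a)/h_i\to DF(x)e$, and in particular $a_i\neq a$ for large $i$. Fix
$j$, and let $r=2^{-j}r_2$. Since $u_{a_i}\to u_a$ uniformly, for large $i$
we can apply Proposition~\ref{prop:growth} $j$ times, starting from
\eqref{eq:lower}, to get
\[ N_r(u_{a_i}-u_a)\geq2C_1(5/4)^j|a_i-a| . \]
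As $u_{a_i}\to u_a$ in $C^1(B_1)$, the quotients
$h_i^{-1}(u_{a_i}(\cdot+x_i-x)-u_{a_i})$ converge to $\partial_eu_a$
uniformly on $B_r(x)$. We divide \eqref{eq:upper} by $h_i$ and let
$i\to\infty$. The result is
\[ C_1\big(2(5/4)^j-1\big)|DF(x)e|\leq C_1+N_{2^{-j}r_2}(\partial_eu_a). \]
The right side is bounded as $j\to\infty$, and this proves the claim.

So if $u_a$ has a bad point of type $k$ in $\overline B_\sigma$, then $a$
belongs to $F(Z)\cup F(\{\det DF=0\})$. This set has measure zero by the
area formula, and there are arbitrarily small $a$ outside of it.
\end{proof}

We say that a flow $u'$ is \emph{$\epsilon$-close} to $u$ if
$t_0(u')\geq t_0(u)$ and $\sup|u'-\max\{u,t_0(u')\}|<\epsilon$. By
Proposition~\ref{prop:robust}, the flows in $\F$ that are $\epsilon$-close
to $u$ form a robust set.

\begin{cor}\label{cor:local}
Let $x$ be a critical point of type $k$ of $u\in\F$. There are an open ball
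$D$ centered at $x$, a nonempty open interval $I\subset(t_0(u),\infty)$,
and $\epsilon'>0$, such that $u>\sup I+\epsilon'$ on $D$, and the following
holds. Every $u'\in\F$ that is $\epsilon'$-close to $u$ and has
$t_0(u')\in I$ admits arbitrarily small perturbations with no bad point of
type $k$ in $D$.
\end{cor}

\begin{proof}
We can assume that $x=0$, $u(0)=0$ and $u_{0,r}\to U$. With
$\epsilon,\sigma$ from Proposition~\ref{prop:sard}, choose $r$ so small
that $t_0(u)<-2r^2$ and $|u_{0,r}-U|<\epsilon/3$ on
$\overline B_{1/\epsilon}$. Let $D=B_{\sigma r}$,
$\epsilon'=\epsilon r^2/3$ and $I=(-r^2-\epsilon',-r^2+\epsilon')$. Then
$u>-r^2/2>\sup I+\epsilon'$ on $D$. For $u'$ as in the statement, the flow
$r^{-2}(u'(r\,\cdot)-t_0(u'))-1$ satisfies \eqref{eq:neck}, and we apply
Proposition~\ref{prop:sard} to it.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We recall the notion of flow used in \cite{Sz26b}, and state the precise
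form of Theorem~\ref{thm:main}.

\begin{definition}\label{defn:AMCF}
An \emph{almost mean curvature flow} consists of integral Brakke flows on
finitely many consecutive time intervals. Near each finite endpoint of its
interval, and up to that endpoint, each of them is a smooth flow of
embedded hypersurfaces. At a common endpoint of two intervals the two
hypersurfaces are smoothly isotopic. The singularities of the almost mean
curvature flow are those of these Brakke flows.
\end{definition}

\begin{thm}\label{thm:full}
Let $L_0\subset\R^{n+1}$ be a smooth, compact, embedded, $q$-convex
hypersurface, where $1\leq q\leq n$, and let $\delta>0$. There is an almost
mean curvature flow starting from $L_0$ that is $q$-convex at all regular
points, becomes extinct in finite time, and has finitely many
singularities, each of them spherical or nondegenerate cylindrical. Each
isotopy moves a time slice through $q$-convex hypersurfaces to a normal
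graph over it, and the sum of the $C^d$ norms of the graph functions is
less than $\delta$.
\end{thm}

Corollary~\ref{cor:local} can only be applied at a regular time, and we do
not know in advance that the interval $I$ contains one. As in \cite{Sz26b},
we create regular times by induction on the type of the singularities.

Let $\PP\subset\F$ be robust. A \emph{chain in $\PP$} is a finite sequence
$u^0,\dots,u^p\in\PP$, with starting times $t_0<\dots<t_p$, such that for
$1\leq j\leq p$:
\begin{itemize}
\item $t_j$ is a regular time of $u^{j-1}$, and $u^{j-1}$ has no bad point
in $\{u^{j-1}\leq t_j\}$;
\item $u^j$ is the perturbation of $\max\{u^{j-1},t_j\}$ by a function
$\varphi_j$, and the perturbations by $s\varphi_j$ are defined and lie in
$\PP$ for all $s\in[0,1]$.
\end{itemize}
The condition on $s\varphi_j$ is automatic if $\varphi_j$ is small enough.
The \emph{size} of the chain is $\sum\Vert\varphi_j\Vert_{C^d}$. The chain
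\emph{reaches time $T$} if $t_p<T$ and $u^p$ has no bad point in
$\{u^p\leq T\}$.

\begin{prop}\label{prop:chain}
Let $\PP\subset\F$ be robust, $u\in\PP$ and $T>t_0(u)$. Then there are
chains in $\PP$ of arbitrarily small size that begin with $u$ and reach
time $T$.
\end{prop}

\begin{proof}
We prove by induction on $k$ that the statement holds for all $\PP,u,T$
such that the bad points of $u$ in $\{u\leq T\}$ have type at most $k$. The
case $k=n-1$ is the proposition. If $k=0$ there are no such bad points, and
$u$ by itself is the required chain.

Let $k\geq1$. The bad points of type $k$ in $\{u\leq T\}$ form a compact
set, since simple points are isolated and the type is upper semicontinuous,
by Propositions~\ref{prop:matrix} and \ref{prop:blowup}. Cover this set by
finitely many balls $D_1,\dots,D_M$ from Corollary~\ref{cor:local},
centered at points of the set. Let $I_1,\dots,I_M\subset(t_0(u),T)$ be the
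corresponding intervals, and let $\epsilon'$ be the least of the
corresponding constants. After shrinking and relabeling the intervals we
can assume that they are disjoint and in increasing order.

For $0\leq j\leq M$ let $\PP_j$ be the set of flows $u'\in\PP$ that are
$\epsilon'$-close to $u$ and satisfy the following condition:
\begin{itemize}
\item[$(\dag)_j$] every bad point of $u'$ in $\{u'\leq T\}$ of type at
least $k$ has type exactly $k$, and lies in $D_{j+1}\cup\dots\cup D_M$.
\end{itemize}
Each $\PP_j$ is robust. Indeed, a restart creates no critical points. If
arbitrarily small perturbations of $u'$ had points violating $(\dag)_j$,
then by Propositions~\ref{prop:robust}, \ref{prop:blowup} and
\ref{prop:stable} a limit of these points would violate $(\dag)_j$ for
$u'$.

We have $u\in\PP_0$. Suppose that $1\leq j\leq M$, and that we have built a
chain in $\PP$ from $u$ to a flow $u'\in\PP_{j-1}$ with
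$t_0(u')\leq\inf I_j$. Choose $T'\in I_j$. On $D_j\cup\dots\cup D_M$ we
have $u'>u-\epsilon'>T'$. So by $(\dag)_{j-1}$ the bad points of $u'$ in
$\{u'\leq T'\}$ have type at most $k-1$. By the induction hypothesis,
applied to $\PP_{j-1}$, we can extend the chain so that it reaches time
$T'$ and ends with a flow $u''\in\PP_{j-1}$.

The critical points of $u''$ in $\{u''\leq T'\}$ are isolated and form a
compact set, so there are finitely many of them. Also $u''>T'$ on $D_j$.
Hence $u''$ has a regular time $t\in I_j$ with $t<T'$. By
Corollary~\ref{cor:local}, the restart $\max\{u'',t\}$ has arbitrarily
small perturbations with no bad point of type $k$ in $D_j$. A sufficiently
small one lies in $\PP_{j-1}$, and therefore in $\PP_j$. We append it to
the chain.

After $M$ steps the chain ends with a flow $u'\in\PP_M$ that starts before
$T$. Its bad points in $\{u'\leq T\}$ have type at most $k-1$, so one more
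application of the induction hypothesis lets us reach time $T$. We have
extended the chain $2M+1$ times, and each extension can be taken
arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Suppose first that no component of $L_0$ encloses another one. Then $L_0$
bounds a mean convex domain. Let $u$ be its flow with starting time $0$,
and choose $\alpha,\Lambda$ so that $u\in\F$. Let $T=\max u+1$, and let
$\PP$ be the set of flows $u'\in\F$ that are $\delta$-close to $u$, have
$q$-convex initial hypersurface, and satisfy $\max u'<T$. This set is
robust by (C) and Proposition~\ref{prop:robust}.

Proposition~\ref{prop:chain} gives a chain $u=u^0,\dots,u^p$ in $\PP$, of
size less than $\delta$, that reaches time $T$. We follow the flow $u^j$
from time $t_j$ to time $t_{j+1}$, and the last flow $u^p$ from time $t_p$
on. At time $t_j$ the graphs of $s\varphi_j$ provide the isotopy. The
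result is a $q$-convex almost mean curvature flow that becomes extinct
before time $T$. All of its singularities are simple critical points. They
are finite in number by Proposition~\ref{prop:matrix}, and each is
spherical or nondegenerate by Proposition~\ref{prop:nondeg}.

If $L_0$ has nested components, then we translate the components apart,
apply the construction, and translate the resulting flows back. By the
avoidance principle the distance between two of these flows can only
decrease during the isotopies, and by less than $2\delta$ in total. So they
remain disjoint if $\delta$ is small.
\end{proof}

\end{document}
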